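# Bouncing motions with prescribed mean flight time, without periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marò proved that a ball bouncing on a periodic $C^4$ racket has bounded motions with every sufficiently large mean flight time. We remove periodicity, lower the regularity to $C^1$ with uniformly continuous derivative, and give an explicit threshold. The result covers every almost periodic racket, with no smallness or Diophantine condition, and stationary random rackets of bounded velocity. Some averaging hypothesis is necessary: we construct an arbitrarily small smooth racket for which no motion has a finite positive mean flight time. For even periodic rackets, we show that every mean flight time of at least three periods occurs, whatever the amplitude and the gravity.

## 1. Introduction

Let $f\in C^1(\mathbb R)$ be the height of the racket and let $g>0$. A *motion* is a continuous function $z$, together with increasing impact times $(t_n)_{n\in\mathbb Z}$ tending to $\pm\infty$, such that

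- $z(t_n)=f(t_n)$;
- $z>f$ and $\ddot z=-g$ on $(t_n,t_{n+1})$;
- $\dot z(t_n^+)-\dot f(t_n)=\dot f(t_n)-\dot z(t_n^-)=:w_n$.

Necessarily $w_n\ge0$. A *forward motion* is defined in the same way with $n\ge0$. Write $\tau_n=t_{n+1}-t_n$. As in [1], a motion is *bounded* if $0<\inf\tau_n\le\sup\tau_n<\infty$. Its *mean flight time* is $\lim_{n\to\infty}t_n/n$, when this limit exists.

### Previous results

The main theorem of Marò [1] says that if $f\in C^4$ is $1$-periodic, then every $\alpha$ above some threshold $\alpha_*(f)$ is the mean flight time of a bounded motion. Diffusion and chaos in this periodic model are studied in [2]. For periodic $f\in C^3$, Marò [3] obtains two periodic motions for each large rational $\alpha$. The threshold in that proof exceeds $1+12\|\dot f\|_\infty/g$.

For non-periodic rackets, Kunze and Ortega [4, 5] construct infinitely many bounded motions, but do not prescribe a mean flight time.

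For related aperiodic twist problems, prescribed rotation numbers have been obtained by KAM theory [6], near the anti-integrable limit [7], and in quasicrystals, where finite patterns repeat exactly [8]. Calibrated configurations in almost periodic environments are studied in [9]. To my knowledge, the conclusion of [1] was not known for a general quasi-periodic racket.

### New results

Say that $f$ *has averages* if, for every $L>0$ and every continuous $\Psi:C[0,L]\to\mathbb R$, the quantity
$$\frac1{|I|}\int_I\Psi\big(\dot f(s+\cdot)-\dot f(s)\big)\,ds$$
converges for $I=[0,T]$ as $T\to\infty$. Say that $f$ has *uniform averages* if it converges as $|I|\to\infty$ over all compact intervals $I$.

If $\dot f$ is a continuous observable along an orbit of a uniquely ergodic flow on a compact metric space, then $f$ has uniform averages. This includes all periodic, quasi-periodic and Bohr almost periodic $\dot f$. If $\dot f$ is a stationary process with uniformly continuous paths, then $f$ almost surely has averages. To see this, apply Birkhoff's theorem, for integer $L$, to a countable family of bounded continuous functionals that is uniformly dense on each compact subset of $C[0,L]$.

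**Theorem 1.** *Let $\dot f$ be uniformly continuous, and assume one of the following.*

- **(A)** *$D:=(\sup\dot f-\inf\dot f)/g<\infty$. In this case put $\alpha_*=9D$.*
- **(B)** *For some $c>0$, $\dot f(t)-\dot f(s)\ge-(1-c)g(t-s)$ whenever $s<t$. In this case put $\alpha_*=0$.*

*For every $\alpha>\alpha_*$ there is a bounded motion with these properties.*

1. *$\limsup_{n\to\infty}t_n/n=\alpha$.*
2. *If $f$ has averages, then $\lim_{n\to\infty}t_n/n=\alpha$. If the averages are uniform, then $(t_{k+n}-t_k)/n\to\alpha$ uniformly in $k\in\mathbb Z$.*
3. *In case (A), $|\tau_n-\alpha|\le50\sqrt{D\alpha}$ for all $n$.*

The main theorem of [1] is the special case of part 2 in which $f$ is periodic and $C^4$. The next theorem shows that the hypothesis in part 2 cannot be dropped.

**Theorem 2.** *For every $r\in\mathbb N$ and $\eta>0$ there is $f\in C^\infty(\mathbb R)$, bounded together with each of its derivatives and with $\|f\|_{C^r}\le\eta$, such that no forward motion has a mean flight time in $(0,\infty)$.*

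In the periodic setting we also lower the threshold. For even rackets it becomes independent of $f$ and $g$.

**Theorem 3.** *Let $f\in C^1$ be $1$-periodic. Suppose that either*

- **(a)** *$\lfloor\alpha\rfloor>2\|\dot f\|_\infty/g+\frac12$, or*
- **(b)** *$f$ is even and $\alpha\ge3$.*

*Then there is a bounded motion with $|t_n-t_0-n\alpha|\le2$ for all $n$. If $\alpha=k/q$ is rational, it can be chosen with $t_{n+q}=t_n+k$.*

The numerical constants are not claimed to be optimal. I do not know whether a universal threshold exists for all periodic rackets.

To prove Theorem 1, we charge a price $\lambda$ for each bounce and minimize the action with a free number of bounces. The minimizers are analogous to the calibrated configurations of [9]. The key point is that their density of impacts depends continuously on $\lambda$, with no recurrence assumption on $f$.

## 2. The action

Dividing $z$ and $f$ by $g$, we assume from now on that $g=1$. Put
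$$P(t)=\tfrac12t^2+f(t),\qquad p=P',\qquad v(s,t)=\frac1{t-s}\int_s^tp,\qquad v(s,s)=p(s).$$
Between impacts, the graph of $z+t^2/2$ is a chord of the graph of $P$, with slope $v(t_n,t_{n+1})$. The reflection law becomes
$$v(t_{n-1},t_n)+v(t_n,t_{n+1})=2p(t_n).\tag{1}$$

Let $f[s,t]$ denote the divided difference, with $f[s,s]=\dot f(s)$. For $s\le r\le t$ put
$$\Delta(s,r,t)=v(r,t)-v(s,r)=\frac{t-s}2+f[r,t]-f[s,r].\tag{2}$$
At time $r$, the chord over $[s,t]$ lies at height $\frac{(r-s)(t-r)}{t-s}\Delta(s,r,t)$ above $P(r)$.

Call $[s,t]$ *clear* if $\Delta(s,r,t)>0$ for all $r\in[s,t]$. An increasing sequence tending to $\pm\infty$ therefore defines a motion if it satisfies (1) and all its intervals $[t_n,t_{n+1}]$ are clear.

Define
$$h(s,t)=\int_s^t\big(p(r)-v(s,t)\big)^2dr,\qquad w^+(s,t)=v(s,t)-p(s),\qquad w^-(s,t)=p(t)-v(s,t).$$
The function $h$ is twice the generating function used in [1, 4]. Direct computation gives
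$$\partial_sv=\frac{w^+}{t-s},\qquad \partial_tv=\frac{w^-}{t-s},\qquad \partial_sh=-(w^+)^2,\qquad \partial_th=(w^-)^2,\tag{3}$$
$$h(s,t)-h(s,r)-h(r,t)=\frac{(r-s)(t-r)}{t-s}\,\Delta(s,r,t)^2.\tag{4}$$
Since $w^+=\Delta(s,s,t)$ and $w^-=\Delta(s,t,t)$, both are positive on clear intervals.

## 3. Proof of Theorem 1

If $D=0$, equally spaced impacts prove the theorem, so in case (A) we assume $D>0$. Put
$$(\sigma,\lambda_*)=(2D,\,24D^3)\ \text{ in case (A)},\qquad(\sigma,\lambda_*)=(0,0)\ \text{ in case (B)}.$$
From (2) we get
$$\Big|\Delta-\frac{t-s}2\Big|\le D\ \text{ in case (A)},\qquad \Delta\ge\frac{c(t-s)}2\ \text{ in case (B)}.\tag{5}$$
So every interval longer than $\sigma$ is clear. By (3), $v(s,\cdot)$ is strictly increasing on $(s+\sigma,\infty)$. Also $\partial_t\partial_sh=-2w^+w^-/(t-s)<0$ for $t-s>\sigma$. Integrating gives the exchange inequality
$$h(s,t')+h(s',t)\le h(s,t)+h(s',t')\qquad\text{if }[s,t]\subset[s',t']\text{ and }t-s>\sigma.\tag{6}$$

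### 3.1 Minimizers

For $\lambda>\lambda_*$, the *cost* of a partition $x_0<\dots<x_n$ of a compact interval $I$ is
$$\sum_{i=0}^{n-1}\big(h(x_i,x_{i+1})+\lambda\big).$$
Let $F_\lambda(I)$ be the infimum of the cost over all partitions, with $n$ free. The infimum is attained: bounded cost bounds $n$, the function $h$ is continuous up to the diagonal, and degenerate pieces can be deleted. Partitions attaining it are called *optimal*.

**Lemma 1.** *There are finite nondecreasing functions $m,M$ on $(\lambda_*,\infty)$ with*
$$m>\sigma,\qquad \lim_{\lambda\to\infty}m(\lambda)=\infty,\qquad\lim_{\lambda\downarrow\lambda_*}M(\lambda)\le\alpha_*,$$
*such that every optimal partition with at least two pieces satisfies (1) at its interior nodes and has all its lengths in $[m(\lambda),M(\lambda)]$.*

*Proof.* Consider two adjacent pieces of lengths $\tau,\tau'$, in either order. Deleting their common node cannot lower the cost, so (4) gives
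$$\lambda\le\frac{\tau\tau'}{\tau+\tau'}\Delta^2.\tag{7}$$
Here $\Delta=w^-+w^+$, where $w^-$ belongs to the left piece and $w^+$ to the right piece. In particular $w^-+w^+\ne0$. Varying the node gives $(w^-)^2=(w^+)^2$ by (3). Hence $w^-=w^+=:w$, which is (1), and $\Delta=2w$.

*Lower bound.* In case (A), (5) gives $|2w-\tau|\le2D$ and $|2w-\tau'|\le2D$. Therefore
$$|\tau-\tau'|\le4D,\tag{8}$$
and (7) yields
$$2\lambda\le\tau(\tau+2D)(\tau+4D).\tag{9}$$
The right side equals $2\lambda_*$ at $\tau=2D$. In case (B), let $\omega$ be the modulus of continuity of $p$. Then $|w|\le\omega(\tau)$, so $\lambda\le4\tau\omega(\tau)^2$. In each case, define $m(\lambda)$ as the value of $\tau$ giving equality.

*Upper bound.* Inserting the midpoint of a piece cannot lower the cost. By (4) and (5),
$$\tau(\tau-2D)^2\le16\lambda\ \text{ in case (A)},\qquad c^2\tau^3\le16\lambda\ \text{ in case (B)}.\tag{10}$$
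Define $M(\lambda)>\sigma$ by equality. Its limit at $\lambda_*$ is $0$ in case (B). In case (A) it is less than $9D$, because $9\cdot7^2>16\cdot24$. ∎

A *$\lambda$-minimizer* is an increasing sequence $X=(x_n)_{n\in\mathbb Z}$ all of whose finite segments are optimal. By Lemma 1 and Section 2, every $\lambda$-minimizer defines a bounded motion.

We need the following compactness property. Let $\lambda_k\to\lambda>\lambda_*$. Let $p_k\to p$ locally uniformly, where the $p_k$ satisfy our hypotheses with common constants and a common modulus of continuity. Let $X_k$ be $\lambda_k$-minimizers for $p_k$, or optimal partitions of $[-k,k]$. Give index $0$ to the first nonnegative node of $X_k$.

By Lemma 1, a subsequence of $X_k$ converges termwise. The limit is a $\lambda$-minimizer for $p$. Indeed, a strictly cheaper competitor for one of its segments would, after moving its two endpoints, be strictly cheaper than the corresponding segment of $X_k$ for large $k$. In particular, minimizers exist for every $\lambda>\lambda_*$.

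### 3.2 Comparing numbers of impacts

Write $N_X(I)$ for the number of nodes of $X$ in $I$. The next lemma is a version of Aubry's crossing argument (see [10]) with a free number of nodes.

**Lemma 2.** *If $X,Y$ are $\lambda$-minimizers, then $|N_X(I)-N_Y(I)|\le2$ for every bounded interval $I$.*

*Proof.* We claim that there is at most one index $i$ for which $x_i$ and $x_{i+1}$ lie in the same cell $[y_j,y_{j+1})$. Suppose instead that
$$[x_i,x_{i+1}]\subset[y_j,y_{j+1}),\qquad[x_k,x_{k+1}]\subset[y_l,y_{l+1}),\qquad i<k,\quad j\le l.$$
Exchange the middle parts of the two sequences to obtain
$$X'=(\dots,x_i,\,y_{j+1},\dots,y_l,\,x_{k+1},\dots),\qquad Y'=(\dots,y_j,\,x_{i+1},\dots,x_k,\,y_{l+1},\dots).$$
The block $y_{j+1},\dots,y_l$ is empty if $j=l$.

The total number of pieces in the modified segments is unchanged. Their total action does not increase, by two applications of (6). The first is to $[x_i,x_{i+1}]\subset[y_j,y_{j+1}]$. The second is to $[x_k,x_{k+1}]\subset[u,y_{l+1}]$, where $u=y_l$ if $l>j$ and $u=x_i$ if $l=j$.

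Neither modification can lower the cost, so both preserve it. Thus the segment of $X'$ from $x_{i-1}$ to $x_{k+1}$ is optimal. Let $x'$ be the successor of $x_i$ in $X'$, so that $x'>x_{i+1}$. Equation (1) at $x_i$, applied to both $X$ and $X'$, gives $v(x_i,x')=v(x_i,x_{i+1})$. This contradicts the strict monotonicity of $v(x_i,\cdot)$ and proves the claim.

The interval $I$ meets at most $N_Y(I)+1$ cells, so the claim gives $N_X(I)\le N_Y(I)+2$. The other inequality follows by symmetry. ∎

**Lemma 3.** *Given $\lambda>\lambda_*$ and $R>0$, there is $\delta>0$ with the following property. If $|\mu-\lambda|<\delta$, $X$ is a $\lambda$-minimizer and $Y$ is a $\mu$-minimizer, then for every bounded interval $I$,*
$$|N_X(I)-N_Y(I)|\le4\,(|I|/R+1).$$

*Proof.* By subdivision, it suffices to prove the bound $4$ when $|I|\le R$. Suppose this fails for $\mu_k\to\lambda$, minimizers $X_k,Y_k$, and intervals $I_k$ with left endpoints $a_k$.

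Adding a constant to $p$ does not change $h$. By Arzelà–Ascoli, a subsequence of $p(a_k+\cdot)-p(a_k)$ converges locally uniformly. The limit $p_\infty$ satisfies the same bounds as $p$. Along a further subsequence, $X_k-a_k$ and $Y_k-a_k$ converge to $\lambda$-minimizers $X,Y$ for $p_\infty$, and $|I_k|\to b\le R$.

Only nodes converging to $0$ or $b$ can be miscounted in the limit. So for large $k$,
$$N_X([0,b])-2\le N_{X_k}(I_k)\le N_X([0,b]),$$
and likewise for $Y$. Lemma 2 for $p_\infty$ now gives $|N_{X_k}(I_k)-N_{Y_k}(I_k)|\le4$, a contradiction. ∎

### 3.3 Proof of part 1

For a $\lambda$-minimizer $X$, put
$$\nu(\lambda)=\liminf_{T\to\infty}\frac{N_X([0,T])}T.$$
This is independent of $X$ by Lemma 2 and continuous in $\lambda$ by Lemma 3. By Lemma 1, $1/M(\lambda)\le\nu(\lambda)\le1/m(\lambda)$.

Given $\alpha>\alpha_*$, we thus have $\nu>1/\alpha$ near $\lambda_*$ and $\nu<1/\alpha$ for large $\lambda$. Choose $\lambda$ with $\nu(\lambda)=1/\alpha$, and let $X=(t_n)$ be a $\lambda$-minimizer. Its gaps are bounded, so $\limsup t_n/n=\alpha$. We keep this $\lambda$ and $X$ for parts 2 and 3.

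### 3.4 Proof of part 2

Limits in $I$ are taken along $I=[0,T]$, or over all intervals with $|I|\to\infty$ if the averages are uniform.

*Step 1: the limit $\Phi(\mu)=\lim F_\mu(I)/|I|$ exists for every $\mu>\lambda_*$.*

Partitions can be concatenated, and by (4) inserting a node costs at most $\mu$. Hence, for adjacent intervals $J,J'$,
$$0\le F_\mu(J)+F_\mu(J')-F_\mu(J\cup J')\le\mu.\tag{11}$$
By uniform continuity of $p$, $F_\mu(J)$ is bounded in terms of $|J|$ and $\mu$.

Fix $L>0$. The cost of a partition with $n$ pieces is $n\mu$ plus the squared $L^2$-distance from $p$ to the step functions on that partition. These costs are Lipschitz in $p$ on bounded subsets of $C[0,L]$, uniformly in the partition. Therefore $F_\mu([s,s+L])$ is a continuous functional of $\dot f(s+\cdot)-\dot f(s)$. By hypothesis, its averages over $s\in I$ converge.

For $\theta\in[0,L)$, sum $F_\mu([s,s+L])$ over $s\in(\theta+L\mathbb Z)\cap I$. By (11), this sum differs from $F_\mu(I)$ by at most $\mu|I|/L+C$, with $C$ independent of $I$ and $\theta$. Averaging over $\theta$ gives
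$$\left|\frac{F_\mu(I)}{|I|}-\frac1{L|I|}\int_IF_\mu([s,s+L])\,ds\right|\le\frac\mu L+\frac C{|I|}.$$
So the upper and lower limits of $F_\mu(I)/|I|$ differ by at most $2\mu/L$. Let $L\to\infty$.

*Step 2: the density of $X$ exists.*

Fix $R$, take $\mu\in(\lambda,\lambda+\delta)$ with $\delta$ from Lemma 3, and let $Y$ be a $\mu$-minimizer. Use the nodes of $X$ in $I$ as a competitor at price $\mu$, and the nodes of $Y$ in $I$ as a competitor at price $\lambda$. The end pieces contribute $O(1)$, by Lemma 1 and (11). This gives
$$(\mu-\lambda)N_Y(I)-O(1)\le F_\mu(I)-F_\lambda(I)\le(\mu-\lambda)N_X(I)+O(1).$$
Put $Q=(\Phi(\mu)-\Phi(\lambda))/(\mu-\lambda)$. Together with Lemma 3, we obtain
$$Q\le\liminf\frac{N_X(I)}{|I|}\le\limsup\frac{N_X(I)}{|I|}\le Q+\frac4R.$$
Since $R$ is arbitrary, $N_X(I)/|I|$ converges. Its limit is $\nu(\lambda)=1/\alpha$. Taking $I=[0,t_n]$, or $I=[t_k,t_{k+n}]$ in the uniform case, proves part 2.

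### 3.5 Proof of part 3

Put $a=(6\lambda)^{1/3}$, so that $a>5D$. From (9), (10) and $\tau_n>2D$ we get $a/3\le\tau_n\le2a$.

The number $\sqrt{h(s,t)}$ is the $L^2[s,t]$-distance from $p$ to the constants. Also, $p(r)$ differs from $r$ plus a constant by at most $D$. Hence, for $\tau=t-s\le2a$,
$$|h(s,t)-\tau^3/12|\le D\tau^2+D^2\tau\le5Da^2.$$
We also have the identity
$$\frac{\tau^3}{12}+\lambda-\frac{a^2\tau}4=\frac{(\tau-a)^2(\tau+2a)}{12}.$$

Take any $k=\lceil\sqrt{a/D}\,\rceil$ consecutive flights, of total length $S$. Compare them with $k'=\lceil S/a\rceil$ equal pieces. Then $k/3\le k'\le2k$, and the equal pieces have length in $[a-a/k',a]$. The terms linear in $\tau$ cancel in the comparison, so optimality gives
$$\frac a6\sum_i(\tau_i-a)^2\le\frac{a^3}{3k'}+5Da^2(k+k')\le\frac{a^3}k+15Da^2k.$$
Thus one of these $k$ flights satisfies $(\tau_i-a)^2\le96Da$. By (8), all of them satisfy
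$$|\tau_n-a|\le10\sqrt{Da}+4D(k-1)\le14\sqrt{Da}.$$
The block was arbitrary, so this holds for every $n$.

Since $\alpha$ is an upper limit of averages of flight times, $|\alpha-a|\le14\sqrt{Da}$ and $a\le3\alpha$. Hence $|\tau_n-\alpha|\le28\sqrt{3D\alpha}\le50\sqrt{D\alpha}$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

We build pieces of racket with an exact barrier in phase space. Motions below the barrier bounce too often on one long time interval, and motions above it bounce too rarely on the next. The barrier comes from the classical area construction for outer billiards (see [11]), combined with a Legendre transform.

**Lemma 4.** *Given $\alpha>0$, $k\ge1$ and $\eta\in(0,1]$, there are numbers $0<a<\alpha<b$ and $C>0$, and smooth functions $f_L$ for $L\ge1$, such that:*

- *$f_L$ is supported in $[-C,L+C]$ and $\|f_L\|_{C^k}\le\eta$;*
- *$\sup_L\|f_L\|_{C^j}<\infty$ for every $j$;*
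- *every run of consecutive impacts on the racket $f_L$ satisfies at least one of the following:*

  **(I)** *any two consecutive impacts before time $-C$ are less than $a$ apart;*

  **(II)** *at most $L/b+1$ impacts lie in $[C,L-C]$.*

*Proof.* **Construction.** Fix a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $a\in[\alpha/2,\alpha)$, $b\in(\alpha,2\alpha]$ and small $\varepsilon>0$, put
$$K(\xi)=\frac{\xi^2}2-\frac{a^2}8-\varepsilon\chi(\xi)\chi(L-\xi)\cos\frac{2\pi\xi}b,$$
$$A(u,u')=\frac{u'-u}2\big(K(u)+K(u')\big)-\int_u^{u'}K=\frac12\int_u^{u'}(\xi-u)(u'-\xi)K''(\xi)\,d\xi.$$
For small $\varepsilon$ we have $K''\ge1/2$, so $A$ increases strictly when the interval $[u,u']$ is enlarged. Define $d=d(m)>0$ and $B(m)$ by
$$A(m-d,m+d)=\frac{a^3}{12},\qquad B(m)=\frac{K(m-d)+K(m+d)}2.$$
The first equation reads $2dB-\int_{m-d}^{m+d}K=a^3/12$. When we differentiate it in $m$, the terms containing $d'$ cancel, leaving
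$$B'(m)=\frac{K(m+d)-K(m-d)}{2d}.\tag{12}$$

If $\varepsilon=0$, or if $m\notin J:=[-1-\alpha,L+1+\alpha]$, then $d=a/2$ and $B=m^2/2$. In general, the equation for $d$ has the form
$$\tfrac23d^3+\varepsilon H(m,d)=a^3/12.$$
For bounded $d$, the function $H$ and each of its derivatives are bounded uniformly in $m,a,b,L$. By the implicit function theorem, $d-a/2$ and $B-m^2/2$ are $O(\varepsilon)$ in every $C^j$ norm, uniformly in $a,b,L$.

In particular, $B'$ is a diffeomorphism of $\mathbb R$ for small $\varepsilon$. Let $P$ be the Legendre transform of $B$, so that
$$t=B'(m),\qquad P(t)=mt-B(m),\qquad P'(t)=m.$$
Then $f_L=P-t^2/2$ is supported in $J$ and is $O(\varepsilon)$ in every $C^j$ norm, with the same uniformity.

First fix $\varepsilon$ so small that $\|f_L\|_{C^k}\le\eta$. Then fix $a<\alpha<b$ so close to $\alpha$ that
$$b^3/12-\varepsilon b<a^3/12.\tag{13}$$
Put $C=1+2\alpha$.

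**The barrier.** A line of slope $\xi$ through $(t,P(t))$ has the equation $y(s)=\xi s-\beta$, with $\beta=\xi t-P(t)$. For fixed $t$, the quantity $\beta-K(\xi)$ is strictly concave in $\xi$. By (12), it vanishes at $\xi=m\pm d(m)$, where $m=P'(t)$. Hence
$$\beta>K(\xi)\iff|\xi-m|<d(m).$$

The left side depends only on the line. The two flights meeting at an impact $t_n$ have slopes $m_n-w_n$ and $m_n+w_n$, where $m_n=P'(t_n)$. So the right side holds for both of them or for neither. It follows that $w_n<d(m_n)$ holds either at every impact of the run or at none.

Suppose it holds at every impact. For consecutive impacts before $-C$ we have
$$\tau_n=m_{n+1}-m_n=w_n+w_{n+1}<a.$$
This is (I).

Suppose it holds at none. The open intervals $U_n=(m_n-w_n,m_n+w_n)$ are disjoint, since $m_n+w_n=m_{n+1}-w_{n+1}$. Each has $A$-value at least $a^3/12$. On the other hand, a cell $[jb,(j+1)b]\subset[0,L]$, with $j\in\mathbb Z$, has $A$-value $b^3/12-\varepsilon b$. By (13), no $U_n$ is contained in such a cell.

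If $t_n\in[C,L-C]$, then $m_n\in[b,L-b]$, because $|\dot f_L|\le1$. So $U_n$ contains a point of $b\mathbb Z\cap[0,L]$. There are at most $L/b+1$ such points, which gives (II). ∎

*Proof of Theorem 2.* We may assume $r\ge1$ and $\eta\le1$. For each $k\ge r$, cover $[1/k,k]$ by finitely many intervals $(a,b)$ supplied by Lemma 4 with this $k$. This gives countably many families $(f_L)$. List them in a sequence in which each family occurs infinitely often.

From the $j$-th entry of the list take the member with $L=L_j$, and translate it by $2L_j$. Let $L_j$ grow so fast that this translate is supported in $[L_j,4L_j]$ and these intervals are disjoint. Let $f$ be the sum of the translates.

Then $f$ is smooth and $\|f\|_{C^r}\le\eta$. For each $k$, all but finitely many families have $C^k$ norm at most $\eta$, and the remaining ones have $C^k$ norm bounded uniformly in $L$. So every derivative of $f$ is bounded.

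Suppose a forward motion has $t_n/n\to\alpha\in(0,\infty)$. Then it has $T/\alpha+o(T)$ impacts up to time $T$, and $\tau_n=o(t_n)$. Choose a family with $a<\alpha<b$, and let $j\to\infty$ along its occurrences. Each of the windows
$$[L_j,\,2L_j-C)\qquad\text{and}\qquad[2L_j+C,\,3L_j-C]$$
contains $L_j/\alpha+o(L_j)$ impacts, spanning a time $L_j-o(L_j)$.

Apply Lemma 4, translated by $2L_j$, to the run of impacts in $[L_j,4L_j]$. If (I) holds infinitely often, then $\alpha\le a$. If (II) holds infinitely often, then $\alpha\ge b$. Both are impossible. ∎

## 5. Proof of Theorem 3

For $\ell\ge0$ let
$$G=\{t: f(r)\le f(t)+\ell|r-t|\text{ for all }r\in\mathbb R\}.$$
This set is closed and $1$-periodic, and it contains the maximum points of $f$. By periodicity,
$$f(r)-f(t)\le\ell\operatorname{dist}(r-t,\mathbb Z)\qquad(t\in G,\ r\in\mathbb R).\tag{14}$$

**Lemma 5.** *If $s,t\in G$ and $\tau=t-s$ satisfies $\tau\ge1$ and $\tau>2\ell+\frac12$, then $[s,t]$ is clear.*

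*Proof.* Put $\varphi(x)=\min\{1,1/(2x)\}$, with $\varphi(0)=1$. By (14),
$$f[s,r]-f[r,t]\le\ell\big(\varphi(r-s)+\varphi(t-r)\big).$$
The function $\varphi(x)+\varphi(\tau-x)$ is symmetric about $\tau/2$, nondecreasing on $[0,\frac12]$ and convex on $[\frac12,\tau-\frac12]$. Its maximum is therefore $1+1/(2\tau-1)$. By (2),
$$\Delta(s,r,t)\ge\frac\tau2-\frac{2\ell\tau}{2\tau-1}>0.\qquad∎$$

### Case (a)

Take $\ell=\|\dot f\|_\infty$, so that $G=\mathbb R$. By Lemma 5, every interval of length at least $\lfloor\alpha\rfloor$ is clear. We use Katok's method [12] of minimizing over ordered configurations.

Let $\alpha=k/q$. Minimize
$$W(u)=\sum_{j=0}^{q-1}h(u_j,u_{j+k})$$
over nondecreasing sequences with $u_{j+q}=u_j+1$. A minimum exists because $h(s+1,t+1)=h(s,t)$. All intervals $[u_j,u_{j+k}]$ have length at least $\lfloor\alpha\rfloor$. The derivative of $W$ with respect to $u_j$, moved together with its periodic copies, is
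$$E_j=w^-(u_{j-k},u_j)^2-w^+(u_j,u_{j+k})^2.$$

Consider a maximal block $u_i=\dots=u_{i'}$ of equal entries of the minimizer. We may decrease $u_i$ or increase $u_{i'}$, so $E_i\le0\le E_{i'}$. On the other hand, (3) and the positivity of $w^\pm$ show that $E_j$ is nonincreasing along the block. Hence every $E_j$ vanishes.

Thus $t_n=u_{nk}$ satisfies (1) and $t_{n+q}=t_n+k$. Monotonicity of $u$ gives
$$\lfloor n\alpha\rfloor\le t_{j+n}-t_j\le\lfloor n\alpha\rfloor+1.$$
So this is a bounded motion with $|t_n-t_0-n\alpha|\le1$.

For irrational $\alpha$, approximate by rationals with the same integer part, normalize $t_0\in[0,1]$, and pass to a termwise subsequential limit. Equation (1) and the bounds $\tau_n\ge\lfloor\alpha\rfloor$ and $|t_n-t_0-n\alpha|\le1$ persist. The limit is therefore the required motion.

### Case (b)

Take $\ell=3/4$. If $\|\dot f\|_\infty\le\ell$, case (a) applies. Otherwise $G\ne\mathbb R$. We then find an interval of impact phases from which all long flights are clear, and use a fixed point argument in the spirit of the anti-integrable limit [13].

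*Step 1: there is $[a,b]\subset G$ with $0<b-a<1$, $\dot f(a)=\ell$ and $\dot f(b)=-\ell$.*

Let $G_\pm=\{t\in G:\dot f(t)=\pm\ell\}$. We claim that every component $(c,d)$ of $\mathbb R\setminus G$ has $c\in G_-$ or $d\in G_+$.

Take $t\in(c,d)$, and let $r^*$ maximize $r\mapsto f(r)-\ell|r-t|$. The triangle inequality gives $r^*\in G$, so $r^*\ge d$ or $r^*\le c$. If $r^*\ge d$, then $f(r^*)\le f(d)+\ell(r^*-d)$ because $d\in G$. So $d$ is also a maximizer, and $\dot f(d)=\ell$. If $r^*\le c$, the same argument gives $\dot f(c)=-\ell$. This proves the claim.

Since $f$ is even, $G_-=-G_+$, so both sets are nonempty. They are closed, disjoint and periodic. Choose $a\in G_+$ and $b\in G_-$ with $b-a>0$ minimal. Then $b-a<1$. A component of $\mathbb R\setminus G$ inside $[a,b]$ would give a point of $G_-$ in $[a,b)$ or a point of $G_+$ in $(a,b]$. Disjointness and minimality exclude both. Hence $[a,b]\subset G$.

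*Step 2: solving the reflection law.*

Seek $t_n=\lfloor n\alpha\rfloor+s_n$ with $s_n\in[a,b]$. Then $\tau_n>2=2\ell+\frac12$, so every flight is clear by Lemma 5. Equation (1) says that $R_n=0$, where
$$R_n=2\dot f(s_n)-\tfrac12(\tau_n-\tau_{n-1})-f[t_{n-1},t_n]-f[t_n,t_{n+1}].$$

Put $\delta_\pm=|s_{n\pm1}-s_n|<1$. Then $|\tau_n-\tau_{n-1}|\le1+\delta_++\delta_-$. By (14), applied at both endpoints of a flight, $|f[t_n,t_{n\pm1}]|\le(1-\delta_\pm)/2$. Therefore
$$|R_n-2\dot f(s_n)|\le\tfrac32=2\ell.$$
It follows that $R_n\ge0$ when $s_n=a$, and $R_n\le0$ when $s_n=b$.

Let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $[a,b]$. The map
$$(s_n)\longmapsto\big(\Pi(s_n+R_n)\big)$$
is continuous on the compact convex set $[a,b]^{\mathbb Z}$. By the Schauder–Tychonoff theorem it has a fixed point. The boundary signs force $R_n=0$ for all $n$ at any fixed point. We obtain a bounded motion with $|t_n-t_0-n\alpha|<2$.

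If $\alpha=k/q$, the map preserves $q$-periodic sequences. Brouwer's theorem then gives a $q$-periodic fixed point, for which $t_{n+q}=t_n+k$. ∎
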